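\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\Wz}{W_0^{m,p}}
\newcommand{\dist}{\operatorname{dist}}

\title{Non-Negative Decompositions in Sobolev Spaces on Arbitrary Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find all triples $(m,p,n)$, with $1\le p<\infty$, for which every member of
$\Wz(\Omega)$ is a difference of two non-negative members, whatever the open set
$\Omega\subset\R^n$. The problem goes back to Ancona, who proved in 1981 that $p>n$
is sufficient. For $p>1$ and $m\ge2$ the answer depends on parity: the exact condition
is $p>n$ if $m$ is even, and $p>n/2$ if $m$ is odd. This settles both parts of a
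conjecture of Wannebo. The part on even orders is true, while the part on odd orders
$m\ge3$ is true for $p>n/2$ and false otherwise. At $p=1$ there are further positive
cases, namely $m=2$ in every dimension and every even $m$ in the plane. At the
critical exponent ($n$ or $n/2$), provided that it exceeds $1$, a bounded open set has
the decomposition property if and only if its complement is uniformly perfect.
\end{abstract}

\section{Introduction} \label{se:intro}

Many arguments for second-order elliptic equations begin by splitting a function into
its positive and negative parts. This operation is not available in Sobolev spaces of
order $m\ge2$, since it creates a crease along the zero set. It is often enough,
however, to know that the function is a difference of {\em some} pair of non-negative
functions in the same space. On $\R^n$, and for $1<p<\infty$, this follows from the
positivity of the Bessel kernel. The case $p=1$ is harder, and was proved by Ponce and
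Spector \cite{posp}. In the language of ordered Banach spaces the positive cone is
{\em generating}, a property with consequences for the order structure of the dual
space. (See, for example, \cite{ags}.)

Zero boundary conditions change the problem, because the two non-negative functions
must satisfy them too. In connection with work of Brezis and Browder \cite{brbr},
Ancona \cite{anc1} asked when an open set $\Omega\subset\R^n$ has the property
\begin{equation}
\Wz(\Omega)=\Wz(\Omega)_+-\Wz(\Omega)_+, \label{eq:dec}
\end{equation}
where the subscript $+$ denotes the cone of non-negative members. He proved
(\ref{eq:dec}) for bounded Lipschitz domains when $p>1$, and for all open sets when
$p>n$. His method reduces (\ref{eq:dec}) to a Hardy inequality, and so it benefits
from the later results on such inequalities in \cite{anc2,lewi,wan1}.

Wannebo \cite{wan1,wan2} developed this method, and gave more general sufficient
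conditions on $\Omega$. For $m=2$ he also showed, under various additional hypotheses,
that $u$ can be decomposed if and only if $u/\dist(\cdot,\partial\Omega)^2\in L^p$
\cite[Theorem 6.21]{wan1}, and he observed that Ancona's results are sometimes best
possible. We therefore make no claim of novelty for the existence of counterexamples
of order two. For general orders he made the following conjecture
\cite[Conjecture 5.0]{wan1}:
\begin{enumerate}
\item[(W1)] if $m$ is odd and $p>1$, then (\ref{eq:dec}) holds for every open set in
  every dimension;
\item[(W2)] for each even $m$, (\ref{eq:dec}) fails for some $n$, $p$ and $\Omega$.
\end{enumerate}
To our knowledge, the conjecture has remained open.

Here we determine exactly when (\ref{eq:dec}) holds for all open sets, including the
endpoint $p=1$. There is only one obstruction. A function may behave, near a thin part
of the boundary, like a homogeneous polynomial of {\em odd} degree $m-j$. No
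non-negative homogeneous polynomial of that degree dominates it, and on a set of
codimension $jp$ this costs a fixed amount of energy at every scale. We show that
(\ref{eq:dec}) fails for some $\Omega$ if and only if
\begin{equation}
\text{there is an integer $1\le j<m$ such that $m-j$ is odd and $1<jp\le n$.}
\label{eq:obs}
\end{equation}
In the new positive cases we do not rely on the Hardy inequality of order $m$, which
can fail. We dominate the local polynomial parts of a function by other polynomials,
chosen to agree with one another up to summable errors.

Section \ref{se:prob} states the results and sets up the patching of polynomials.
Section \ref{se:pbig} treats $p>1$; its main tool is a Lipschitz ``absolute value'' for
forms of even degree. Section \ref{se:pone} treats $p=1$, by means of a superposition
operator on $W^{2,1}$ and a nonlinear Hardy inequality that is valid on every bounded
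planar open set. Section \ref{se:counter} constructs the counterexamples and completes
the proofs. Section \ref{se:conclu} discusses the Hilbert case and some remaining
questions.

\section{The Decomposition Problem} \label{se:prob}

Let $m,n\in\N$ and $1\le p<\infty$. The space $\Wz(\Omega)$ is the closure of the
real-valued functions in $C_c^\infty(\Omega)$ in the norm
$\|u\|_{m,p}:=\sum_{k=0}^m\|\nabla^ku\|_p$. Its members are extended by zero to $\R^n$.
A {\em majorant} of $u\in\Wz(\Omega)$ is a function $v\in\Wz(\Omega)$ for which
$v\ge|u|$. Since $2u=(v+u)-(v-u)$, property (\ref{eq:dec}) says that every $u$ has a
majorant. We consider the following conditions:
\begin{enumerate}
\item[(A1)] $m=1$;
\item[(A2)] $m$ is even and $p>n$;
\item[(A3)] $m$ is odd and $p>n/2$;
\item[(A4)] $m=2$ and $p=1$;
\item[(A5)] $m$ is even, $p=1$ and $n\le2$.
\end{enumerate}

\begin{theorem} \label{th:main}
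\begin{enumerate}
\item[(i)] If one of (A1)--(A5) holds, then there is a constant $C=C(m,p,n)$ such
  that, for every open $\Omega\subset\R^n$, every $u\in\Wz(\Omega)$ has a majorant $v$
  with $\|v\|_{m,p}\le C\|u\|_{m,p}$.
\item[(ii)] If none of them holds, then (\ref{eq:dec}) fails for some bounded,
  connected, open set $\Omega\subset\R^n$.
\end{enumerate}
\end{theorem}

Our second result concerns individual sets. For $0\le\lambda\le n$, the
{\em $\lambda$-content} of a set is the infimum of $\sum r_\ell^\lambda$ over its
countable covers by balls of radii $r_\ell$. A non-empty closed set $S$ is
{\em $\lambda$-thick} if, for some $c>0$, the $\lambda$-content of $S\cap B(a,r)$ is at
least $cr^\lambda$ for all $a\in S$ and $r>0$. Every such $S$ is $0$-thick, with $c=1$.
An unbounded closed set $S$ is {\em uniformly perfect} if, for some $\Lambda>1$, it
meets every annulus $\{r\le|x-a|\le\Lambda r\}$ with $a\in S$ and $r>0$. A uniformly
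perfect set is $\lambda$-thick for some $\lambda>0$ \cite{javu}. For $m\ge2$, let
\[
\kappa:=1\ \text{ if $m$ is even},\qquad \kappa:=2\ \text{ if $m$ is odd}.
\]

\begin{theorem} \label{th:sets}
Let $m\ge2$ and $1<p<\infty$, and let $\Omega\subset\R^n$ be bounded and open.
\begin{enumerate}
\item[(i)] If $\R^n\setminus\Omega$ is $\lambda$-thick and $\kappa p>n-\lambda$, then
  (\ref{eq:dec}) holds. It can fail when $\kappa p=n-\lambda$.
\item[(ii)] If $\kappa p=n$, then (\ref{eq:dec}) holds if and only if
  $\R^n\setminus\Omega$ is uniformly perfect.
\end{enumerate}
\end{theorem}

Sufficiency in the range $p>n-\lambda$ is also accessible through the known Hardy
inequalities \cite{lewi,wan1}; the point of part (i) is the factor $\kappa=2$.

We write $X\lesssim Y$ if $X\le CY$ for a constant $C$ that depends only on $m$, $p$,
$n$ and the fixed parameters of the statement being proved. It is convenient to work
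with a scale-invariant form of (\ref{eq:dec}):
\begin{enumerate}
\item[(M)] there is a $C<\infty$ such that every $u\in C_c^\infty(\Omega)$ has a
  majorant $v$ with $\|\nabla^mv\|_p\le C\|\nabla^mu\|_p$.
\end{enumerate}

\begin{lem} \label{le:red}
\begin{enumerate}
\item[(i)] For bounded $\Omega$, (M) is equivalent to (\ref{eq:dec}).
\item[(ii)] If (M) holds for all bounded $\Omega$ with the same constant, then the
  conclusion of Theorem \ref{th:main}(i) holds.
\end{enumerate}
\end{lem}

\begin{proof}
Any $u\in\Wz(\Omega)$ is the sum of a series of functions
$u_\ell\in C_c^\infty(\Omega)$ with $\sum\|u_\ell\|_{m,p}\le2\|u\|_{m,p}$. Majorants
can be added, and so norm-controlled majorants for test functions yield the same for
all $u$. On a bounded set, $\|\nabla^m\cdot\|_p$ is an equivalent norm, and so (M)
implies (\ref{eq:dec}). Conversely, if a closed cone generates a Banach space, then
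every $u$ is a difference of two members of the cone with norms at most $C\|u\|$
\cite[Theorem 2.37]{alto}. This proves part (i).

For part (ii), let $(\zeta_z,\,z\in\mathbb Z^n)$ be a smooth partition of unity, formed
of translates of one function, with $\zeta_z$ supported in $Q_z:=z+(-1,1)^n$. Given
$u\in C_c^\infty(\Omega)$, apply (M) to $\zeta_zu$ in $\Omega\cap Q_z$ to obtain $v_z$.
Then $v:=\sum v_z$ is a majorant of $u$, and
$\|v\|_{m,p}^p\lesssim\sum\|\nabla^mv_z\|_p^p\lesssim\|u\|_{m,p}^p$.
\end{proof}

Until the end of section \ref{se:pone}, $\Omega$ is bounded,
$u\in C_c^\infty(\Omega)$ and $d(x):=\dist(x,\R^n\setminus\Omega)$. We use a Whitney
covering \cite[Chapter VI]{stei}. Choose a maximal family of points $x_i\in\Omega$ for
which the balls $B(x_i,d_i/1000)$ are disjoint, where $d_i:=d(x_i)$, and let
$B_i:=B(x_i,d_i/100)$. The balls $B(x_i,d_i/200)$ cover $\Omega$, and the balls
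$B(x_i,d_i/2)$ have bounded overlap. So there is a partition of unity
$0\le\varphi_i\in C_c^\infty(B_i)$ on $\Omega$ with
$|\nabla^k\varphi_i|\lesssim d_i^{-k}$ for $k\le m$. We write $i\sim i'$ if $B_i$ meets
$B_{i'}$. Each index has a bounded number of such neighbours, and
\[
|d_i-d_{i'}|\le|x_i-x_{i'}|\le d_i/40\quad\text{if }i\sim i'.
\]
Only finitely many $d_i$ exceed any given positive number, and so $u$ vanishes on
$B(x_i,3d_i)$ for all but finitely many $i$.

For a polynomial $P$ of degree less than $m$, let $\|P\|_i:=\sup_{B_i}|P|$. This norm is
equivalent to $\sum_kd_i^k|\nabla^kP(a)|$, uniformly for $|a-x_i|\le3d_i$, a fact that
we use without further comment.

\begin{lem} \label{le:patch}
Let $R_i$ be polynomials of degree less than $m$ and let $\epsilon_i\ge0$, with only
finitely many of either being non-zero. Suppose that
$\|R_i-R_{i'}\|_i\lesssim\epsilon_i+\epsilon_{i'}$ whenever $i\sim i'$. Then
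$v:=\sum\varphi_i(R_i+\epsilon_i)$ belongs to $C_c^\infty(\Omega)$, and
\[
\|\nabla^mv\|_p^p\lesssim\sum_i\epsilon_i^pd_i^{\,n-mp}.
\]
\end{lem}

\begin{proof}
On $B_i$ we have $v-R_i=\sum_{i'\sim i}\varphi_{i'}(R_{i'}-R_i+\epsilon_{i'})$. Since
$\nabla^mR_i=0$, the Leibniz rule gives
$|\nabla^mv|\lesssim d_i^{-m}\sum_{i'\sim i}\epsilon_{i'}$ there. It remains to
integrate the $p$-th power and sum over $i$.
\end{proof}

\section{The Majorants for $p>1$} \label{se:pbig}

\subsection{An Absolute Value for Forms}

Let $\ch_N$ be the space of homogeneous polynomials of degree $N$ on $\R^n$, with the
norm of $L^2$ of the unit sphere. We need to dominate a form by another that varies no
faster in any direction.

\begin{lem} \label{le:form}
For each even $N\ge2$ there is a map $\Phi:\ch_N\to\ch_N$, with $\Phi(0)=0$, such that
for all $H,H'\in\ch_N$ and $e\in\R^n$:
\begin{enumerate}
\item[(i)] $\Phi(H)\ge|H|$ on $\R^n$;
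\item[(ii)] $\|\partial_e\Phi(H)\|\lesssim\|\partial_eH\|$;
\item[(iii)] $\|\Phi(H)-\Phi(H')\|\lesssim\|H-H'\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T:\R^n\to\ch_{N-1}$ be the linear map $Te:=\partial_eH$. Set $A:=T^*T$ and
$G_t:=A(A+t^2)^{-1}$ for $t>0$, so that $0\le G_t\le I$. For a constant $C_1$ to be
chosen, let
\begin{equation}
\Phi(H)(x):=C_1\int_0^\infty\langle G_tx,x\rangle^{N/2}\,dt. \label{eq:Phi}
\end{equation}
The integral converges, and it defines a member of $\ch_N$ because $N$ is even. We use
orthonormal coordinates in which $A$ is diagonal, with entries $s_\alpha^2$. Then
$s_\alpha=\|\partial_\alpha H\|$, and $G_t$ has entries
$s_\alpha^2/(s_\alpha^2+t^2)$.

If a monomial of $H$ contains $x_\alpha$, then its coefficient is $\lesssim s_\alpha$
in modulus. For each monomial, apply this to the variable of largest modulus that it
contains. This shows that $|H(x)|\lesssim\sum_\alpha s_\alpha x_\alpha^N$. On the other
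hand, $\langle G_tx,x\rangle\ge x_\alpha^2/2$ for $0<t\le s_\alpha$. Part (i) follows
if $C_1$ is large enough. Part (ii) follows from
\[
\|\partial_e\Phi(H)\|\lesssim\int_0^\infty|G_te|\,dt
  \le\frac\pi2\sum_\alpha s_\alpha|e_\alpha|\lesssim\|Te\|.
\]

For part (iii), let the form move along the segment from $H$ to $H'$, and denote the
derivative by a dot. Then
$\dot G_t=t^2(A+t^2)^{-1}\dot A(A+t^2)^{-1}$ and $\dot A=\dot T^*T+T^*\dot T$. At any
point of the segment, and in coordinates that diagonalise $A$ at that point,
$|\dot A_{\alpha\beta}|\le(s_\alpha+s_\beta)\|\dot T\|$. Hence
\[
\int_0^\infty|(\dot G_t)_{\alpha\beta}|\,dt
 \le\|\dot T\|\int_0^\infty
   \frac{(s_\alpha+s_\beta)\,t^2}{(s_\alpha^2+t^2)(s_\beta^2+t^2)}\,dt
 \le\frac\pi2\|\dot T\|.
\]
So $\int\|\dot G_t\|\,dt\lesssim\|H-H'\|$. For $|x|=1$, the derivative of the integrand
in (\ref{eq:Phi}) is at most $(N/2)\|\dot G_t\|$ in modulus, and integration along the
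segment gives part (iii).
\end{proof}

\begin{remark}
For $N=2$, (\ref{eq:Phi}) is the usual integral formula for the absolute value of a
symmetric matrix, and part (iii) is a form of the inequality of Araki and Yamagami
\cite{arya}.
\end{remark}

\subsection{The Construction}

\begin{prop} \label{pr:pbig}
Let $m\ge2$ and $1<p<\infty$. If $\R^n\setminus\Omega$ is $\lambda$-thick with constant
$c$, and $\kappa p>n-\lambda$, then (M) holds with a constant depending only on $m$,
$p$, $n$, $\lambda$ and $c$.
\end{prop}

\begin{proof}
For a ball $B$ of radius $r$, let $P_B$ be the orthogonal projection of $u$, in
$L^2(B)$, onto the polynomials of degree less than $m$. The Poincar\'e inequality gives
\begin{align}
\|\nabla^k(u-P_B)\|_{L^p(B)}&\lesssim r^{m-k}\|\nabla^mu\|_{L^p(B)}
   \quad(0\le k\le m), \label{eq:poin1}\\
\sup_B|P_B-P_{B'}|&\lesssim r^m\fint_B|\nabla^mu|, \label{eq:poin2}
\end{align}
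where $B'\subset B$ is any ball of radius at least $r/1000$. Let $P_i:=P_{B_i}$. Then
\begin{equation}
|u|\le\sum_i|\varphi_i(u-P_i)|+\sum_i\varphi_i|P_i|. \label{eq:split}
\end{equation}

The first sum is dominated locally, as in Ancona's method. By Calder\'on's theorem
\cite[Chapter V]{stei}, convolution with the Bessel kernel $J_m>0$ is an isomorphism of
$L^p(\R^n)$ onto $W^{m,p}(\R^n)$. If $J_m*h$ is supported in the unit ball, then it is
dominated by $\zeta\,(J_m*|h|)$, where $0\le\zeta\in C_c^\infty(B(0,2))$ equals $1$ on
the unit ball. Rescaling, and using (\ref{eq:poin1}), we obtain
$w_i\in\Wz(2B_i)$ with
\[
w_i\ge|\varphi_i(u-P_i)|\quad\text{and}\quad
\|\nabla^mw_i\|_p\lesssim\|\nabla^mu\|_{L^p(B_i)}.
\]
The sum $\sum w_i$ is finite, and
$\|\nabla^m\sum w_i\|_p\lesssim\|\nabla^mu\|_p$ by bounded overlap.

We turn to the second sum in (\ref{eq:split}). Fix $1\le q<p$ with
$\kappa q>n-\lambda$, and let
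\[
\hat B_i:=B(x_i,3d_i),\qquad
E_i:=d_i^{\,m}\Big(\fint_{\hat B_i}|\nabla^mu|^q\Big)^{1/q}.
\]
The Hardy-Littlewood maximal operator $\mathcal M$ is bounded on $L^{p/q}$, and so
\begin{equation}
\sum_iE_i^pd_i^{\,n-mp}\lesssim\int\mathcal M(|\nabla^mu|^q)^{p/q}
   \lesssim\|\nabla^mu\|_p^p. \label{eq:Esum}
\end{equation}
There is a point $a_i\in B(x_i,2d_i)\setminus\Omega$ for which
\begin{equation}
\int_{B(a_i,t)}|\nabla^mu|^q\le\frac{2\cdot5^\lambda}{c}
   \Big(\frac t{d_i}\Big)^\lambda\int_{\hat B_i}|\nabla^mu|^q
   \quad\text{for all }0<t\le d_i. \label{eq:good}
\end{equation}
If there were not, then the $5r$-covering lemma would show that
$B(x_i,2d_i)\setminus\Omega$ has $\lambda$-content at most $cd_i^\lambda/2$. This
contradicts thickness at a point of $\partial\Omega$ nearest to $x_i$.

For $t=2^{-\ell}d_i$, $\ell\ge0$, it follows from (\ref{eq:poin2}) and (\ref{eq:good})
that
\[
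\big|\nabla^k(P_{B(a_i,t)}-P_{B(a_i,t/2)})(a_i)\big|
   \lesssim E_id_i^{-k}(t/d_i)^{m-k-(n-\lambda)/q}.
\]
The last exponent is positive if $k\le m-\kappa$. Moreover $P_{B(a_i,t)}=0$ for small
$t$, since $u$ vanishes near $a_i$. We sum over $\ell$, and compare both
$P_{B(a_i,d_i)}$ and $P_i$ with $P_{\hat B_i}$, to obtain
\begin{equation}
d_i^k|\nabla^kP_i(a_i)|\lesssim E_i\quad\text{for }0\le k\le m-\kappa.
\label{eq:jet}
\end{equation}
If $m$ is even, this shows that $\|P_i\|_i\lesssim E_i$, and we set $R_i:=0$.

If $m$ is odd, let $N:=m-1$ and let $H_i\in\ch_N$ be the part of $P_i$ of degree $N$.
According to (\ref{eq:jet}), $\|P_i-H_i(\cdot-a_i)\|_i\lesssim E_i$. We set
\[
R_i(x):=\Phi(H_i)(x-a_i).
\]
Let $i\sim i'$ and $e:=a_{i'}-a_i$. Since $B_i$ and $B_{i'}$ lie in $\hat B_i$,
(\ref{eq:poin2}) gives $\|P_i-P_{i'}\|_i\lesssim E_i$, and so
\[
\|H_i(\cdot-a_i)-H_{i'}(\cdot-a_{i'})\|_i\lesssim E_i+E_{i'}.
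\]
In the variable $y=x-a_{i'}$ this polynomial is $H_i(y+e)-H_{i'}(y)$. Its parts of
degrees $N$ and $N-1$ are $H_i-H_{i'}$ and $\partial_eH_i$. Therefore
\begin{equation}
d_i^N\|H_i-H_{i'}\|+d_i^{N-1}\|\partial_eH_i\|\lesssim E_i+E_{i'}. \label{eq:comp}
\end{equation}
In the same variable,
\[
R_i-R_{i'}=\int_0^1\partial_e\Phi(H_i)(y+te)\,dt
   +\big(\Phi(H_i)-\Phi(H_{i'})\big)(y).
\]
Lemma \ref{le:form}(ii,iii) and (\ref{eq:comp}) now give
$\|R_i-R_{i'}\|_i\lesssim E_i+E_{i'}$.

For either parity, $|P_i|\le R_i+\epsilon_i$ on $B_i$, where $\epsilon_i$ is a fixed
multiple of $E_i$. The function of Lemma \ref{le:patch} thus dominates the second sum
in (\ref{eq:split}), and (\ref{eq:Esum}) bounds its norm.
\end{proof}

\section{The Majorants for $p=1$} \label{se:pone}

The maximal inequality (\ref{eq:Esum}) is lost at $p=1$. In return, a crease along a
hypersurface can be smoothed at bounded cost. Section \ref{se:super} uses this at order
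two. Sections \ref{se:hardy} and \ref{se:plane} transfer the result to all even orders
in the plane.

\subsection{The Elementary Cases} \label{se:super}

The second case below rests on the known fact that a convex function of linear growth
acts on $W^{2,1}$ by superposition. The integration by parts behind it can be found in
\cite{bour,sava} and, for weighted spaces, in \cite{newt}.

\begin{prop} \label{pr:elem}
Property (M) holds, with a constant independent of $\Omega$, in each of these cases:
(i) $m=1$; (ii) $m=2$ and $p=1$; (iii) $n=1$ and $p=1$. In the first two cases the
majorant can be chosen in $C_c^\infty(\Omega)$.
\end{prop}

\begin{proof}
We may assume that $u\ne0$. Let $\psi(t):=\sqrt{t^2+\epsilon^2}-\epsilon$, and let
$0\le\chi\in C_c^\infty(\Omega)$ equal $1$ on the support of $u$. Then
$v:=\psi(u)+\epsilon\chi\in C_c^\infty(\Omega)$ is a majorant of $u$, and the norm of
$\epsilon\chi$ can be made arbitrarily small. Case (i) follows from $|\psi'|\le1$. In
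case (ii),
$\nabla^2\psi(u)=\psi'(u)\nabla^2u+\psi''(u)\nabla u\otimes\nabla u$, where
$\psi''\ge0$ and
\[
\int\psi''(u)|\nabla u|^2=-\int\psi'(u)\Delta u\le\|\Delta u\|_1.
\]
So $\|\nabla^2\psi(u)\|_1\lesssim\|\nabla^2u\|_1$, uniformly in $\epsilon$.

In case (iii) it suffices to treat one component $(a,b)$ of $\Omega$. By Taylor's
formula, $|u|$ is dominated there by each of
\[
v_a(x):=\int_a^x\frac{(x-t)^{m-1}}{(m-1)!}|u^{(m)}(t)|\,dt,\quad
v_b(x):=\int_x^b\frac{(t-x)^{m-1}}{(m-1)!}|u^{(m)}(t)|\,dt.
\]
For $k\le m$, their $k$-th derivatives have $L^1(a,b)$ norms at most
$(b-a)^{m-k}\|u^{(m)}\|_{L^1(a,b)}$. Take $v:=\zeta v_a+(1-\zeta)v_b$, where
$0\le\zeta\le1$ equals $1$ near $a$ and $0$ near $b$, and
$|\zeta^{(k)}|\lesssim(b-a)^{-k}$. This has compact support in $(a,b)$ and satisfies
the required bound.
\end{proof}

\subsection{A Nonlinear Hardy Inequality} \label{se:hardy}

In the rest of this section $n=2$. The function $\log d$ is the infimum of the
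harmonic functions $\log|\cdot-a|$, $a\notin\Omega$. It is therefore superharmonic, and
\[
\sigma:=-\Delta\log d
\]
is a non-negative Radon measure on $\Omega$. The use of supersolutions to prove Hardy
inequalities is classical (see \cite{anc2}). Here we test the equation against a
function that involves both $F$ and its gradient.

\begin{lem} \label{le:hardy}
Let $F\in C_c^\infty(\Omega)$ and $g:=(F-2d|\nabla F|)_+$. Then
\[
\int g\,d\sigma+\int_{\{g>0\}}\frac{|\nabla F|}{d}\,dx\le2\int|\nabla^2F|\,dx.
\]
\end{lem}

\begin{proof}
The function $g$ is Lipschitz, with compact support in $\Omega$, and so
$\int g\,d\sigma=\int d^{-1}\nabla g\cdot\nabla d\,dx$. Almost everywhere,
$|\nabla d|=1$ in $\Omega$ and $\nabla g=0$ on $\{g=0\}$. Almost everywhere on
$\{g>0\}$,
\[
\nabla g\cdot\nabla d
 =\nabla F\cdot\nabla d-2|\nabla F|-2d\,\nabla|\nabla F|\cdot\nabla d
 \le-|\nabla F|+2d|\nabla^2F|.\qedhere
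\]
\end{proof}

The next lemma shows that $\sigma$ controls the movement of nearest boundary points.

\begin{lem} \label{le:near}
Let $x\in\Omega$, $D:=B(x,d(x)/4)$ and $|x'-x|\le d(x)/40$. If $a$ and $a'$ are points
of $\partial\Omega$ nearest to $x$ and $x'$, then $|a-a'|\lesssim d(x)\,\sigma(D)$.
\end{lem}

\begin{proof}
By scaling we may assume that $d(x)=1$. In $D$, write $\log d=U+h_0$, where $U\ge0$ is
the Green potential of $\sigma|_D$ and $h_0$ is harmonic. The harmonic function
$h:=\log|\cdot-a|-h_0$ satisfies $h\ge U\ge0$. Equality $h=U$ holds on the segment of
length $1/20$ that starts at $x$ and points towards $a$, since $d=|\cdot-a|$ there.
The Green function of $D$ is at most $(2\pi)^{-1}\log(1/|z-z'|)$, and so the mean of
$U$ over this segment is $\lesssim\sigma(D)$. Harnack's inequality now gives
$0\le h\lesssim\sigma(D)$ on $B(x,1/8)$.

The same argument, with the segment that starts at $x'$, applies to
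$h':=\log|\cdot-a'|-h_0$. Subtracting, we find that
$\big|\log|z-a|-\log|z-a'|\big|\lesssim\sigma(D)$ for $z\in B(x,1/8)$. Both distances
lie in $[1/2,2]$, and so $\big||z-a|^2-|z-a'|^2\big|\lesssim\sigma(D)$ on this disc.
The function inside the modulus is affine, with gradient $2(a'-a)$, and the result
follows.
\end{proof}

\subsection{Even Orders in the Plane} \label{se:plane}

\begin{prop} \label{pr:plane}
If $n=2$, $p=1$ and $m\ge4$ is even, then (M) holds with a constant depending only on
$m$.
\end{prop}

\begin{proof}
Let $l:=m-2$. We apply Proposition \ref{pr:elem}(ii) to each component of $\nabla^lu$,
and add the results. This gives $f\in C_c^\infty(\Omega)$ with $f\ge|\nabla^lu|$ and
$\mathcal E:=\|\nabla^2f\|_1\lesssim\|\nabla^mu\|_1$.

\smallskip\noindent{\em Step 1: affine approximations.}
Let $L_i$ be the orthogonal projection of $f$, in $L^2(B_i)$, onto the affine
functions, and let
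\[
A_i:=L_i(x_i)=\fint_{B_i}f,\qquad
\eta_i:=\frac1{d_i}\int_{B(x_i,2d_i)}d(z)|\nabla^2f(z)|\,dz.
\]
Since $f\ge0$, we have $\|L_i\|_i\lesssim A_i$. If $z\in B(x_i,2d_i)$ then
$d_i\ge d(z)/3$, and each dyadic range of $d_i$ contains a bounded number of such $i$.
Summing a geometric series (as in \cite[Lemma 6.4]{wan1}), we obtain
\begin{equation}
\sum_i\eta_i\lesssim\mathcal E. \label{eq:etasum}
\end{equation}
On a disc, $W^{2,1}$ embeds in the bounded continuous functions
\cite[Theorem 4.12]{adfo}. Together with the Poincar\'e inequality, this shows that
\begin{equation}
\sup_D|f-L_i|\lesssim\int_D|\nabla^2f|
\quad\text{for every disc $D\supset B_i$ of radius at most $2d_i$}. \label{eq:emb}
\end{equation}

Let $x\in B_i$, let $a\in\partial\Omega$ be nearest to $x$, and let $y_t$ be the point
of the segment $[a,x]$ at distance $t$ from $a$. Taylor's formula at $a$ gives
$|u(x)|\lesssim d_i^{\,l-1}\int_0^{d(x)}f(y_t)\,dt$. We estimate $f(y_t)$ by
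(\ref{eq:emb}), with $D=B(x,d(x)-t/2)$. This disc contains $y_t$ and $B_i$, it lies in
$B(x_i,2d_i)$, and each of its points $z$ satisfies $t\le2d(z)$. Integration in $t$
therefore gives
\begin{equation}
|u|\lesssim d_i^{\,l}(A_i+\eta_i)\quad\text{on }B_i. \label{eq:ubound}
\end{equation}

Let $F:=\sum\varphi_iL_i\in C_c^\infty(\Omega)$ and $D_i:=B(x_i,d_i/4)$. For an absolute
constant $C_0$,
\begin{align}
|f-L_i|&\le C_0\eta_i\quad\text{on }B(x_i,d_i/2), \label{eq:app1}\\
|G-L_i|+d_i|\nabla(G-L_i)|+d_i^2|\nabla^2G|&\le C_0\eta_i\quad\text{on }D_i,
   \label{eq:app2}
\end{align}
where $G$ is either $F$, or any $L_{i'}$ for which $B_{i'}$ meets $D_i$. Indeed,
(\ref{eq:app1}) is a case of (\ref{eq:emb}). Each such $B_{i'}$ lies in
$B(x_i,d_i/2)$ and has radius comparable to $d_i$, and $L_{i'}-L_i$ is the projection
of $f-L_i$ in $L^2(B_{i'})$. This gives (\ref{eq:app2}) for $L_{i'}$, and hence for
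$F$. In particular, $\|\nabla^2F\|_1\lesssim\mathcal E$.

\smallskip\noindent{\em Step 2: three classes of indices.}
Call $i$ {\em large} if $A_i>100C_0\eta_i$, and in that case let
$\theta_i:=d_i|\nabla L_i|/A_i$. Define
\[
I_1:=\{i\text{ large}:\theta_i<1/8\},\qquad I_2:=\{i\text{ large}:\theta_i>1/4\},
\]
and let $I_0$ comprise all other indices.

Suppose that $i$ is large. Since $f\ge0$, (\ref{eq:app1}) gives
$1-\theta_i/2\ge-1/100$, and so $\theta_i<3$. If $i'\sim i$, then (\ref{eq:app2}) gives
\begin{equation}
|A_{i'}-A_i|\le A_i/10,\qquad
d_{i'}|\nabla L_{i'}|\le\tfrac{41}{40}\big(\theta_i+\tfrac1{100}\big)A_i.
\label{eq:nbr}
\end{equation}
It follows that no index in $I_1$ has a neighbour in $I_2$.

If $i$ is large and $\theta_i\le1/4$, then on $D_i$
\[
F-2d|\nabla F|\ge\Big(1-\frac1{16}-\frac1{100}
   -\frac52\Big(\frac14+\frac1{100}\Big)\Big)A_i\ge\frac{A_i}4.
\]
If also $\theta_i\ge1/8$, then $|\nabla F|\ge A_i/(10d_i)$ on $D_i$, so that
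$\int_{D_i}|\nabla F|/d\gtrsim A_i$. We now apply Lemma \ref{le:hardy}, and use the
bounded overlap of the $D_i$. Together with (\ref{eq:etasum}), which deals with the
indices that are not large, this shows that
\begin{equation}
\sum_i\tau_i\lesssim\mathcal E,\quad\text{where}\quad
\tau_i:=\eta_i+A_i\mathbf 1_{I_0}(i)+A_i\sigma(D_i)\mathbf 1_{I_1}(i).
\label{eq:tau}
\end{equation}

\smallskip\noindent{\em Step 3: the polynomials.}
Let $a_i\in\partial\Omega$ be nearest to $x_i$, and set
\[
R_i(x):=\begin{cases}
0&\text{if }i\in I_0,\\
|x-a_i|^lL_i(x)&\text{if }i\in I_1,\\
L_i(x)^{l+1}/|\nabla L_i|^l&\text{if }i\in I_2.
\end{cases}
\]
Since $l$ is even, these are polynomials of degree at most $m-1$. If $i\notin I_0$,
then $L_i\ge A_i/2$ on $B_i$, and so $R_i$ is bounded above and below there by positive
multiples of $d_i^{\,l}A_i$. By (\ref{eq:ubound}),
\begin{equation}
|u|\lesssim R_i+d_i^{\,l}\tau_i\quad\text{on $B_i$, for every $i$}. \label{eq:dom}
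\end{equation}

We claim that $\|R_i-R_{i'}\|_i\lesssim d_i^{\,l}(\tau_i+\tau_{i'})$ if $i\sim i'$.
This is trivial if both indices are in $I_0$. If exactly one is, then $A_i$ and
$A_{i'}$ are comparable by (\ref{eq:nbr}), and the claim follows from the upper bound
on the non-zero polynomial. If both are in $I_1$, then (\ref{eq:app2}) and Lemma
\ref{le:near} give
\[
\|R_i-R_{i'}\|_i\lesssim d_i^{\,l}\eta_i+d_i^{\,l-1}A_i|a_i-a_{i'}|
   \lesssim d_i^{\,l}\tau_i.
\]
If both are in $I_2$, then every $L$ on the segment from $L_i$ to $L_{i'}$ satisfies
$\|L\|_i\lesssim A_i$ and $d_i|\nabla L|\ge A_i/5$. The mean value theorem, applied to
$L\mapsto L^{l+1}/|\nabla L|^l$, gives
$\|R_i-R_{i'}\|_i\lesssim d_i^{\,l}\eta_i$. There are no other cases.

We can thus apply Lemma \ref{le:patch}, with $\epsilon_i=d_i^{\,l}\tau_i$. Since
$n-mp=-l$, the resulting function satisfies
$\|\nabla^mv\|_1\lesssim\sum\tau_i\lesssim\|\nabla^mu\|_1$. By (\ref{eq:dom}), a fixed
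multiple of it is a majorant of $u$.
\end{proof}

\section{The Counterexamples} \label{se:counter}

Let $j$ be as in (\ref{eq:obs}), and set
\[
k:=m-j,\qquad s:=n-jp,\qquad b:=\lfloor jp\rfloor,\qquad
V:=\{x:x_1=\cdots=x_b=0\}.
\]
(Subscripts on $x$ now denote coordinates.) We choose a compact set
$K\subset V\cap B(0,1/2)$ of dimension $s$. It is the origin if $s=0$, a cube of $V$ if
$s=\dim V>0$, and a product of self-similar Cantor sets otherwise. Let
$\rho:=\dist(\cdot,K)$ and $K_t:=\{\rho<t\}$. The natural probability measure $\nu$ on
$K$ satisfies
\begin{equation}
t^s\lesssim\nu(B(a,t))\lesssim t^s\quad\text{and}\quad|K_t|\lesssim t^{jp},
\qquad\text{for $a\in K$ and $0<t\le1$}. \label{eq:reg}
\end{equation}

Let $\chi\in C_c^\infty(B(0,2))$ equal $1$ on $B(0,1)$. For $0<\delta<1/4$, let
$\omega_\delta$ be the indicator function of $\{\rho>\delta/2\}$, mollified at scale
$\delta/4$, and let
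\[
u_\delta(x):=x_1^k\,\chi(x)\,\omega_\delta(x).
\]
Then $u_\delta\in C_c^\infty(B(0,2)\setminus K)$, and $u_\delta=x_1^k\chi$ outside
$K_\delta$. On $K_\delta$ we have $|x_1|<\delta$, and so
$|\nabla^mu_\delta|\lesssim\delta^{-j}$. It follows from (\ref{eq:reg}) that
\begin{equation}
\|\nabla^mu_\delta\|_p\lesssim1,\quad\text{uniformly in }\delta. \label{eq:udel}
\end{equation}

\begin{prop} \label{pr:log}
If $v\in\Wz(\R^n\setminus K)$ and $v\ge|u_\delta|$, then
$\|\nabla^mv\|_p^p\gtrsim\log(1/(4\delta))$.
\end{prop}

\begin{proof}
To begin with, let $v$ be any member of $C_c^\infty(\R^n\setminus K)$, and let
$W:=\rho^{1-j}|\nabla^{k+1}v|$. With $x':=(x_1,\ldots,x_b)$, the classical Hardy
inequality states that
\[
\int|w|^p|x'|^{-\beta}\le\Big(\frac p{b-\beta}\Big)^p\int|\nabla w|^p|x'|^{p-\beta}
\quad\text{for $\beta<b$ and $w\in C_c^\infty(\R^n)$}.
\]
Now $(j-1)p\le jp-1<b$ and $\rho\ge|x'|$. So $j-1$ applications of this inequality
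give
\begin{equation}
\|W\|_p\lesssim\|\nabla^mv\|_p. \label{eq:W}
\end{equation}

For $a\in K$, let $M_a(t):=\fint_{B(0,1)}v(a+ty)\,dy$. Then
\[
M_a^{(k)}(t)=\sum_{|\alpha|=k}\frac{k!}{\alpha!}
   \fint_{B(0,1)}y^\alpha\,\partial^\alpha v(a+ty)\,dy.
\]
Since $k$ is odd, each $y^\alpha$ has mean zero. We may therefore subtract from
$\partial^\alpha v$ its mean over $B(a,t)$, and the Poincar\'e inequality gives
\[
|M_a^{(k)}(t)|\lesssim t^{1-n}\int_{B(a,t)}|\nabla^{k+1}v|.
\]
Fix $0<\gamma<\min\{1,jp-1\}$, which is possible since $jp>1$, and let $p'$ be the
exponent conjugate to $p$. Summing over dyadic values of $\rho$, we see from
(\ref{eq:reg}) that $\|\rho^{j-1-\gamma}\|_{L^{p'}(K_t)}\lesssim t^{jp-1-\gamma}$.
Fubini's theorem and H\"older's inequality now show that, for $t\le1/2$,
\[
\int|M_a^{(k)}(t)|\,\nu(da)\lesssim t^{1-jp}\int_{K_t}\rho^{j-1}W
   \lesssim t^{-\gamma}\|\rho^\gamma W\|_{L^p(K_t)}.
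\]
Since $M_a$ vanishes near $t=0$, we have
$|M_a(r)|\le r^{k-1}\int_0^r|M_a^{(k)}(t)|\,dt$. Hence
\begin{equation}
r^{-k}\int\Big(\fint_{B(a,r)}v\Big)\nu(da)
   \lesssim r^{-\gamma}\|\rho^\gamma W\|_{L^p(K_r)}\quad\text{for }0<r\le1/2.
\label{eq:key}
\end{equation}
Both (\ref{eq:W}) and (\ref{eq:key}) extend by density to all
$v\in\Wz(\R^n\setminus K)$.

Suppose now that $v\ge|u_\delta|$. Then $v\ge0$, and $v\ge|x_1|^k$ on the part of
$B(0,1)$ where $|x_1|\ge\delta$. Since $a_1=0$ for $a\in K$, the left-hand side of
(\ref{eq:key}) is $\gtrsim1$ for $2\delta\le r\le1/2$. We raise (\ref{eq:key}) to the
power $p$, and integrate with respect to $dr/r$:
\[
\log\frac1{4\delta}\lesssim\int W^p\rho^{\gamma p}
   \int_\rho^\infty r^{-\gamma p-1}\,dr\,dx\lesssim\|W\|_p^p.
\]
The result follows from (\ref{eq:W}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For part (i), we use Lemma \ref{le:red}(ii). If $m\ge2$ and $p>1$, then cases (A2) and
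(A3) are Proposition \ref{pr:pbig} with $\lambda=0$ and $c=1$. Proposition
\ref{pr:elem} covers (A1), (A4) and all cases with $n=p=1$; the latter include (A3)
with $p=1$. Proposition \ref{pr:plane} covers the rest of (A5).

Suppose that none of (A1)--(A5) holds. Then $m\ge2$, and (\ref{eq:obs}) is satisfied:
take $j=2$ if $m$ is odd, $j=1$ if $m$ is even and $p>1$, and $j=3$ if $m$ is even and
$p=1$. Let $\Omega:=B(0,2)\setminus K$. This is connected, because $K$ lies in
$\{x_1=0\}\cap B(0,1/2)$. By (\ref{eq:udel}) and Proposition \ref{pr:log}, (M) fails
for $\Omega$. By Lemma \ref{le:red}(i), so does (\ref{eq:dec}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sets}]
The first assertion of part (i) follows from Proposition \ref{pr:pbig} and Lemma
\ref{le:red}(i). If $\kappa p=n-\lambda$, then (\ref{eq:obs}) holds with $j=\kappa$ and
$s=\lambda$, and so (\ref{eq:dec}) fails for $B(0,2)\setminus K$. The complement of
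this set is $\lambda$-thick by (\ref{eq:reg}).

Let $\kappa p=n$. A uniformly perfect complement is $\lambda$-thick for some
$\lambda>0$, and then part (i) applies. If the complement is not uniformly perfect,
then for every $\delta$ there are $a\notin\Omega$ and $R>0$ such that
$\{\delta R/4\le|x-a|\le2R\}\subset\Omega$. Take $j=\kappa$, so that $K=\{0\}$. The
substitution $w\mapsto R^kw((\cdot-a)/R)$ preserves $\|\nabla^mw\|_p$, and it takes
$u_\delta$ to a member of $C_c^\infty(\Omega)$. Any majorant of this function belongs
to $\Wz(\R^n\setminus\{a\})$. Proposition \ref{pr:log} and (\ref{eq:udel}) therefore
show that (M) fails, and with it (\ref{eq:dec}).
\end{proof}

\begin{remark}
If $p>1$, the function without a majorant is explicit. By (\ref{eq:udel}) and weak
compactness, $x_1^k\chi$ belongs to $\Wz(B(0,2)\setminus K)$, and any majorant of it
would dominate every $u_\delta$. For example, $x_1\chi$ belongs to $W_0^{3,2}$ of the
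punctured ball in $\R^4$, and is not a difference of non-negative members of that
space. This already disproves (W1).
\end{remark}

\section{Concluding Remarks} \label{se:conclu}

Theorem \ref{th:main} completes the list of exponents for which Ancona's decomposition
holds on all open sets. It proves (W2) for every even $m$, every $n\ge2$ and every
$1<p\le n$. For odd $m\ge3$, it shows that (W1) holds exactly when $p>n/2$. Since the
constant does not depend on $\Omega$, in the positive cases a test function has
majorants of controlled norm supported in arbitrarily small neighbourhoods of its own
support.

In the Hilbert case, the cone of $H_0^m(\Omega)$ is generating for every open set if
and only if $m=1$, or $n=1$, or $m$ is odd and $n\le3$. A closed cone in a Banach space
is generating if and only if the dual norm satisfies $\|\mu\|\le C\|\mu'\|$ whenever
$0\le\mu\le\mu'$ \cite[Theorem 2.42]{alto}. For $H_0^2$ of a bounded planar set, the
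square of the dual norm is equivalent to the elastic energy of a clamped plate under
the load $\mu$. Theorem \ref{th:sets}(ii) thus has a mechanical reading: removing part
of a non-negative load can increase this energy by an arbitrarily large factor
precisely when the complement of the plate is not uniformly perfect.

We have not characterised the individual open sets that satisfy (\ref{eq:dec}) when
$\kappa p<n$, nor those in the obstructed cases with $p=1$. For $p>1$, Theorem
\ref{th:sets}(i) gives a sufficient condition with a sharp exponent. The version of the
problem with powers of $d$ as weights, raised in \cite{wan1}, is not treated here.

\begin{thebibliography}{99}

\bibitem{adfo} R.A.~Adams and J.J.F.~Fournier, {\em Sobolev Spaces}, second edition,
Academic Press, 2003.

\bibitem{alto} C.D.~Aliprantis and R.~Tourky, {\em Cones and Duality}, American
Mathematical Society, 2007.

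\bibitem{anc1} A.~Ancona, Une propri\'et\'e des espaces de Sobolev,
{\em C.~R.~Acad.~Sci.~Paris S\'er.~I} 292 (1981), 477--480.

\bibitem{anc2} A.~Ancona, On strong barriers and an inequality of Hardy for domains in
$\R^n$, {\em J.~London Math.~Soc.} 34 (1986), 274--290.

\bibitem{arya} H.~Araki and S.~Yamagami, An inequality for Hilbert-Schmidt norm,
{\em Comm.~Math.~Phys.} 81 (1981), 89--96.

\bibitem{ags} S.~Arora, J.~Gl\"uck and F.L.~Schwenninger, The lattice structure of
negative Sobolev and extrapolation spaces, arXiv:2404.02116.

\bibitem{bour} G.~Bourdaud, Le calcul fonctionnel dans les espaces de Sobolev,
{\em Invent.~Math.} 104 (1991), 435--446.

\bibitem{brbr} H.~Brezis and F.E.~Browder, Some properties of higher order Sobolev
spaces, {\em J.~Math.~Pures Appl.} 61 (1982), 245--259.

\bibitem{javu} P.~J\"arvi and M.~Vuorinen, Uniformly perfect sets and quasiregular
mappings, {\em J.~London Math.~Soc.} 54 (1996), 515--529.

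\bibitem{lewi} J.L.~Lewis, Uniformly fat sets, {\em Trans.~Amer.~Math.~Soc.} 308
(1988), 177--196.

\bibitem{newt} N.J.~Newton, A class of non-parametric statistical manifolds modelled on
Sobolev space, arXiv preprint, 2018.

\bibitem{posp} A.C.~Ponce and D.~Spector, A decomposition by non-negative functions in
the Sobolev space $W^{k,1}$, arXiv:1807.05221.

\bibitem{sava} G.~Savar\'e, On the regularity of the positive part of functions,
{\em Nonlinear Anal.} 27 (1996), 1055--1074.

\bibitem{stei} E.M.~Stein, {\em Singular Integrals and Differentiability Properties of
Functions}, Princeton University Press, 1970.

\bibitem{wan1} A.~Wannebo, Hardy and Hardy PDO type inequalities in domains. Part I,
arXiv:math/0401253.

\bibitem{wan2} A.~Wannebo, Comments on a theorem by Ancona, arXiv:math/0408059.

\end{thebibliography}

\end{document}
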